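\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PP}{{\bf P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{The metric dimension of random graphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By approximating many inter-point distances jointly, we determine the metric dimension of a random $d$-regular graph on $n$ vertices to within a factor $1+o(1)$. It is a multiple of $\log n$, and the multiplier is a continuous periodic function of $\log n$, which is not constant when $d$ is large. For random graphs with given bounded degrees, all at least three, we show that the metric dimension has exact order $(\log n)^\gamma$, for an explicit exponent $\gamma$ that exceeds one unless the graph is regular.
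\end{abstract}

\section{Introduction}\label{intro}

A position in a network can often be observed only through its distances to a few reference points. This happens in navigation, in locating the source of an epidemic, and in reconstructing a network from measured delays; see \cite{TFL,MZ}. A set $S$ of vertices of a graph $G$, called landmarks, is {\it resolving} if no two vertices have the same vector of distances to $S$. The size $\beta(G)$ of a smallest resolving set is the {\it metric dimension}, introduced by Slater \cite{Sl} and by Harary and Melter \cite{HM}.

For Erd\H os--R\'enyi graphs of mean degree larger than $\log^5n$, the metric dimension was studied by Bollob\'as, Mitsche and Pra\l at \cite{BMP}. Where their result is asymptotically exact, it has the form $2\log n/\log(1/q)$, with $q$ the probability that two typical distances agree. D\'\i az, Hartle and Moore \cite{DHM} gave upper and lower bounds down to just above the connectivity threshold, the lower ones by an entropy argument. Random forests are treated in \cite{MR}, and an adaptive variant in \cite{OT}. Much less is known for random graphs of bounded degree. For random $d$-regular graphs, Mathieu and Zhou \cite{MZ} proved that $\beta\le\log^2n$ with high probability, and observed that their method gives $O(\log n\,(\log\log n)^{2+\e})$. This leaves even the order of magnitude undetermined.

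In this paper we determine both the order and the constant. Theorem~\ref{main} shows that, for each fixed $d\ge3$,
\[
  \beta\ =\ (1+o(1))\,\frac{\log n}{\kappa(1/n)}
\]
in probability, where $\kappa$ is positive and continuous, and $\kappa((d-1)\lambda)=\kappa(\lambda)$. The function $\kappa$ is given by the variational formula (\ref{kappa}) on the infinite $d$-regular tree. We do not have it in closed form, but it has explicit upper and lower bounds. These show that $\beta/\log n$ has no limit when $d$ is large, and they confine it to the interval $[1.01,1.13]$ when $d=3$.

The logarithmic order turns out to be special to regular graphs. Suppose that the degrees lie between $\delta\ge3$ and $\Delta$, that both extremes occur with positive frequency, and that the associated branching process has mean $\nu$. Theorem~\ref{irregular} shows that $\beta$ then has exact order $(\log n)^\gamma$, where
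\begin{equation}\label{gamma}
  \gamma\ :=\ 1+\frac{\log\nu}{\log(\delta-1)}-\frac{\log\nu}{\log(\Delta-1)} .
\end{equation}

We obtain distances by growing two neighbourhoods as branching processes and approximating the links between them by Poisson random variables. For a single distance this method is well established, and leads to Gumbel laws; see van der Hofstad, Hooghiemstra and Van Mieghem \cite{HHM}, and Barbour and Reinert \cite{BR}. Choosing landmarks at random to obtain upper bounds is also standard \cite{BMP,MZ}. The main difficulty here lies in the lower bound. We need the joint law of some $\log n$ distances, on events whose probability is a negative power of $n$. We also need it for every placement of the landmarks, including those in which they are close together and the distances are strongly dependent.

Section~\ref{model} introduces the limiting model and the function $\kappa$. Section~\ref{closed} encloses any set of landmarks in a small subgraph that accounts for the dependence between them. The Poisson approximation is proved in Section~\ref{links}, and Section~\ref{cutting} reduces a general set of landmarks to clusters of bounded size. These results are combined in Section~\ref{regular}. Graphs with unequal degrees are the subject of Section~\ref{unequal}, which can be read independently.

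\section{Landmarks on the regular tree}\label{model}

Fix $d\ge3$, put $b:=d-1$, and let $\TT$ be the infinite $d$-regular tree. Fix also $\lambda>0$. For $\theta\ge0$, let $\Gamma(\theta)$ be the law of the least point $Y$ of a Poisson process on $\ZZ$ with intensity $\theta\lambda b^{y-1}$ at $y$. This is the discrete Gumbel law
\[
  \PP[Y>y]\ =\ \exp\{-\theta\lambda b^y/(b-1)\},
\]
with $Y=\infty$ if $\theta=0$. If the $Y_i\sim\Gamma(\theta_i)$ are independent and $j_i\in\ZZ$, then
\begin{equation}\label{stable}
  \min_i(Y_i+j_i)\ \sim\ \Gamma\Bigl(\sum_i\theta_ib^{-j_i}\Bigr),
  \qquad \PP[Y_1<Y_2]\ \le\ \frac{\theta_1}{\theta_1+\theta_2}.
\end{equation}
The concavity of $1-e^{-x}$ also gives
\begin{equation}\label{ratio}
  \Gamma(\theta)\{y\}\ \ge\ (\theta/\theta')\,\Gamma(\theta')\{y\},\qquad \theta\le\theta'.
\end{equation}

Let $H$ be a finite multigraph with degrees at most $d$. Give each vertex enough unpaired half-edges, called {\it stubs}, to bring its degree up to $d$. We write $\partial H$ for the set of stubs, and $d_H(x,e)$ for the distance from $x$ to the vertex carrying the stub $e$. For $r\ge1$, set
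\[
  a_r:=1-\frac{b^{1-\lceil r/2\rceil}}d,\qquad
  z_r:=\begin{cases}(b-1)b^{-r/2}/d,& r\mbox{ even},\\ 0,& r\mbox{ odd},\end{cases}
\]
and set $a_\infty:=1$, $z_\infty:=0$. In the {\it $r$-model} on $H$, each stub $e$ carries variables $Y_e,Y'_e\sim\Gamma(a_r)$ and $Z_e\sim\Gamma(z_r)$, all independent, and
\[
  A(x):=\min_{e\in\partial H}\{d_H(x,e)+(Y_e\wedge Z_e)\},\qquad
  A'(x):=\min_{e\in\partial H}\{d_H(x,e)+(Y'_e\wedge Z_e)\}.
\]
For a finite set $C\subset\TT$, take for $H$ any finite subtree containing $C$, and define
\[
  q_r(C):=\PP[A=A'\mbox{ on }C],\qquad h_r(C):=-\log q_r(C).
\]
By (\ref{stable}), the choice of subtree is immaterial. Finally, let
\begin{equation}\label{kappa}
  \kappa(\lambda)\ :=\ \sup_{C_1,\ldots,C_j}\ \frac1{\sum_i|C_i|}\,
  \min\Bigl\{\frac12\sum_ih_\infty(C_i),\ \inf_{1\le r<\infty}\sum_ih_r(C_i)\Bigr\},
\end{equation}
the supremum being over finite lists of finite non-empty subsets of $\TT$. Replacing $\lambda$ by $b\lambda$ shifts every variable by $-1$, so $\kappa(b\lambda)=\kappa(\lambda)$.

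The heuristic behind (\ref{kappa}) is the following. Let $u$ and $v$ be vertices at distance $r$ in the random graph, with $r=\infty$ standing for a distant pair. A path leaving a cluster of landmarks through $e$ reaches the geodesic between $u$ and $v$ nearer to $u$, nearer to $v$, or at its midpoint. After centring, $Y_e$, $Y'_e$ and $Z_e$ are the lengths of the shortest routes to $\{u,v\}$ of these three kinds. Thus $q_r(C)$ is the chance that a cluster of shape $C$ fails to distinguish $u$ from $v$. There are of order $n^2$ distant pairs, and of order $n$ pairs at each fixed distance. So independent clusters should resolve the graph once $\sum_ih_\infty(C_i)>2\log n$ and $\sum_ih_r(C_i)>\log n$ for every $r$.

We record two simple properties of the model. The letters $c,c',c_1,\ldots$ denote positive constants that depend only on the degrees, unless otherwise indicated; $c$ and $c'$ may change from line to line.

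\begin{lemma}\label{basic}
For every finite non-empty $C\subset\TT$ and $1\le r\le\infty$:

(i) $e^{-c|C|}\le q_r(C)\le1-c'$;

(ii) $|q_r(C)-q_\infty(C)|\le c|C|b^{-r/2}$;

(iii) multiplying $\lambda$ by $1+\eta>1$ changes $q_r(C)$ by at most $2\eta|C|$.
\end{lemma}

\begin{proof}
Given the $Z_e$, the fields $A$ and $A'$ are independent and identically distributed. Hence $q_r(C)\ge\sum_x\PP[A|_C=x]^2$, and by Jensen's inequality this is at least $e^{-E}$, where $E$ is the entropy of $A|_C$. Each coordinate has a discrete Gumbel law, of bounded entropy, so $E\le c|C|$. For the upper bound in (i), let $H$ be a single vertex of $C$. The probability that some $Y_e$ is smaller than all the $Y'_e$ and $Z_e$ is then bounded away from zero.

For (ii), construct both models from the same variables $Y_e,Y'_e\sim\Gamma(a_r)$, by adding Poisson points of relative intensity $O(b^{-r/2})$. By (\ref{stable}), these alter a given $A(s)$ or $A'(s)$ with probability $O(b^{-r/2})$. Part (iii) is proved in the same way.
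\end{proof}

\begin{lemma}\label{local}
Suppose that the component of $x$ in $H$ has a stub, and at most $M$ vertices of degree three or more. Then discarding the stubs at distance at least $l$ from $x$ changes $A(x)$ with probability at most $c(M)b^{-l}$.
\end{lemma}

\begin{proof}
The component is a union of $O(M+1)$ unbranched paths, so it has $O(M+1)$ stubs at each distance from $x$. It also has a stub within distance $M$ of $x$. Now apply (\ref{stable}).
\end{proof}

\section{Enclosing the landmarks}\label{closed}

\subsection{Assumptions and notation}

We work throughout with the configuration model: each of the $n$ vertices receives as many half-edges as its degree, and $G$ is formed by pairing the half-edges uniformly at random. For bounded degrees, $G$ is simple with probability bounded away from zero, and is then uniformly distributed \cite{B80}. Statements that hold with high probability therefore carry over to uniform simple graphs. The pairs can be revealed one at a time. A vertex is {\it new} if it has not yet been met, and a pairing that does not lead to a new vertex is a {\it collision}.

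We write $L:=\log n$. Until Section~\ref{unequal}, $G$ is $d$-regular, and
\[
  t_0:=\lfloor\log_bn\rfloor,\qquad \lambda_n:=b^{t_0}/n,\qquad
  J:=\lceil2\log_bL\rceil,\qquad R:=20J.
\]
The model of Section~\ref{model} is taken with $\lambda=\lambda_n$ unless we say otherwise. A subgraph $H$ of $G$ consists of some vertices, together with some of the pairs among their half-edges. Its stubs are the remaining half-edges of those vertices.

\subsection{Closed subgraphs}

Call $H$ {\it closed} if no non-backtracking walk of length at most $R$ in $G$ starts with a stub of $H$ and ends at a vertex of $H$. The {\it excess} of a graph is its number of edges minus its number of vertices.

\begin{lemma}\label{closure}
Fix $K<\infty$. With high probability, every set $S$ of at most $KL$ vertices is contained in a closed subgraph $H$ such that:

(i) $H$ has at most $L^{3/2}$ vertices, and $S$ meets every component of $H$ and contains every vertex of degree at most one in $H$;

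(ii) the components of positive excess have total excess at most $L^{2/3}$, and $H$ has at most $L^{2/3}$ cycles of length at most $\frac12\log_bL$;

(iii) if $|S|=2$, each component of $H$ has at most one cycle.
\end{lemma}

\begin{proof}
Let $v\le L^2$ and $j=\lfloor9v(\log L)/L\rfloor+1$. The expected number of subgraphs with $v$ vertices and $v+j$ edges is at most $n^v(dv)^{2(v+j)}n^{-(v+j)}\le n^{-1/2}$. So, with high probability,
\begin{equation}\label{sparse}
  \mbox{every subgraph with $v\le L^2$ vertices has excess at most }9v(\log L)/L.
\end{equation}
The expected number of cycles of length at most $l\le L$ is $O(b^l)$, so Markov's inequality gives the bound on short cycles, for the whole of $G$.

Start with $H=S$ and no edges. As long as $H$ is not closed, add to it an offending walk, stopped at its first return to $H$. Each step adds at most $R$ vertices, all of degree at least two, and increases the excess by at least one. By (\ref{sparse}), the procedure stops within $|S|+L$ steps, and within two steps if $|S|=2$. The remaining assertions follow from (\ref{sparse}).
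\end{proof}

\section{The probability of a pattern of links}\label{links}

Let $H$ be a possible subgraph with at most $L^{3/2}$ vertices, and let $P$ be a fixed finite subtree of $\TT$. A {\it random copy} $\phi$ of $P$ is the restriction to $P$ of a uniformly chosen covering map $\TT\to G$. That is, a root is sent to a uniform vertex, and the half-edges are matched at random as one moves outwards. We approximate the distances between $H$ and $\phi(P)$.

Let $\xi=(\xi_{efy}\colon e\in\partial H,\ f\in\partial P,\ y\in\ZZ)$ be independent Poisson variables with means $\lambda b^{y-1}/d$. We think of $\xi_{efy}$ as the number of links of length $t_0+y$ from $e$ to $f$, and put
\[
  D(x,z)\ :=\ \min\{d_H(x,e)+y+d_P(z,f)\colon\xi_{efy}>0\},\qquad x\in H,\ z\in P.
\]
For fixed $z$, the field $D(\cdot,z)$ has the law of $A$ in the $\infty$-model on $H$.

Suppose that $P$ is a path of length $r$ with ends $z$ and $z'$. Divide its stubs into those nearer to $z$, those nearer to $z'$, and the rest. For each $e$, minimize $y+d_P(\{z,z'\},f)$ over the links from $e$ to each of these classes. By (\ref{stable}), the three minima are distributed as $Y_e,Y'_e,Z_e$ in the $r$-model. The smaller of $D(x,z)$ and $D(x,z')$ is then $A(x)\wedge A'(x)$, and $D(x,z)$ takes this value exactly when $A(x)$ does. Hence
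\begin{equation}\label{equiv}
  D(x,z)=D(x,z')\quad\mbox{if and only if}\quad A(x)=A'(x),
\end{equation}
and in that case all four are equal. The construction is symmetric in $H$ and $P$. So, if instead $H$ is a tree containing two vertices $u,v$ at distance $r$, and $C\subset P$, then
\begin{equation}\label{dual}
  \PP[D(u,\cdot)=D(v,\cdot)\mbox{ on }C]\ =\ q_r(C).
\end{equation}
The same holds with $r=\infty$ if $u$ and $v$ lie in different components of a forest $H$.

A {\it pattern} is a value of $(\xi_{efy})_{y\le J}$, and $\pi$ denotes the law of the pattern. A pattern is {\it admissible} if it vanishes for $y<-J$ and its entries sum to at most $L^5$. The first condition fails with probability $O(L^{-1/2})$. The second fails with probability at most $e^{-L^5}$, because the sum has mean $O(L^{7/2})$. We say that $\phi$ {\it realizes} a pattern if, for all $x\in H$ and $z\in P$,
\[
  d_G(x,\phi(z))=t_0+D(x,z)\quad\mbox{whenever }D(x,z)\le J.
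\]

\begin{proposition}\label{transfer}
Fix $0<\alpha<1/10$, and let $\phi_1,\ldots,\phi_m$ be independent random copies of $P$, where $m=\lfloor n^{1-3\alpha}\rfloor$. Condition on $H\subset G$. One can reveal first a neighbourhood $U$ of $H$, and then the copies in turn with some further edges, so that the following holds. Except for outcomes of $U$ of total probability at most $e^{-L^3}$, either $H$ is not closed, or, for every $i$ and every admissible pattern $\xi$,
\[
  \PP[\phi_i\mbox{ is assigned the pattern }\xi\mid\mbox{the past}]\ \ge\ (1-o(1))\,\pi(\xi).
\]
Each copy is assigned at most one pattern. If it is assigned $\xi$, then it consists of distinct new vertices, and realizes $\xi$ however $G$ is completed. The $o(1)$ is uniform in $H$, $i$, $\xi$ and the past.
\end{proposition}

\begin{proof}
{\it The neighbourhood.} Let $\rho:=\lfloor(1-\alpha)t_0\rfloor$, and call the distance of a vertex from $H$ its depth. Reveal $U$ by pairing, generation by generation, all half-edges at depth less than $\rho$. The pairings other than collisions form one tree for each $e\in\partial H$, which we call its branch. If there were no collisions, each branch would end in $b^\rho$ unpaired half-edges.

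At depth $t$ there are $O(L^{3/2}b^t)$ pairings, each of which is a collision with conditional probability $O(L^{3/2}b^t/n)$. By Chernoff's inequality, outside an event of probability $e^{-L^3}$, there are at most $L^4(1+b^{2t}/n)$ collisions at depth $t$, for every $t$. Suppose that this holds and that $H$ is closed. Then there are no collisions with $t<R/2$.

Call a vertex $g$ of depth $\rho$ {\it clean} if the only path in $U$ from $g$ to $H$ of length at most $\rho+2J$, stopped on reaching $H$, is the path within its branch. Any other such path uses a collision edge. Suppose that it first does so from a vertex $w$ of depth $t'$. Then $g$ and $w$ are joined within the branch by a path of length at most $\rho+2J-t'$, so they have a common ancestor at depth $t'-J$. It follows that a collision at depth $t$ removes, or makes unclean, $O(b^{\rho-t+J})$ vertices of depth $\rho$. Since
\[
  \sum_{R/2\le t<\rho}L^4(1+b^{2t}/n)\,b^{\rho-t+J}\ =\ O\bigl(b^\rho L^6(L^{-20}+n^{-\alpha})\bigr),
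\]
every branch has at least $(1-L^{-13})b^\rho$ unpaired half-edges at clean vertices.

{\it Revealing a copy.} Call a clean vertex {\it free} if its distance in $U$ from every vertex at which a pair has been formed since $U$ was revealed exceeds $4J$. First reveal $\phi_i(P)$, requiring its vertices to be distinct and new. Then explore outwards from its stubs for $t_0+J-\rho$ generations. At generation $l$, there are $b^{l-1}$ potential pairings, or slots, descended from each stub $f$. We require each slot to lead either to a new vertex or to a free vertex. The second case is a {\it hit}, and we do not explore beyond it. A hit on the branch of $e$, from a slot of generation $l$ descended from $f$, adds one to $\xi_{efy}$, where $y=l+\rho-t_0$. We require the resulting pattern to be admissible.

Finally, for each vertex $g$ that has been hit, reveal all walks of length $2J$ from $g$ that avoid the hitting edge, requiring each further pairing to lead to a new vertex. We stop as soon as a requirement fails. If none does, the copy is assigned its pattern.

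{\it The pattern is realized.} Each hit supplies a walk, so $d_G(x,\phi_i(z))\le t_0+D(x,z)$. Conversely, consider a shortest path from $\phi_i(z)$ to $x$, of length at most $t_0+J$. New vertices have depth greater than $\rho$, so the path leaves the explored tree through a hit, at a vertex $g$ say, with indices $(e,f,y)$. As $y\ge-J$, at most $\rho+2J$ steps remain.

If the remainder used an edge outside $U$, it would have to do so within its first $2J$ steps. It would then enter a tree of new vertices, and would still be at depth greater than $\rho$ after $2J$ steps, which is impossible. So it lies in $U$. Since $g$ is clean, it reaches $H$ through $e$ in exactly $\rho$ steps. Since $H$ is closed and $2J\le R$, it then stays in $H$. The whole path thus has length at least $d_P(z,f)+t_0+y+d_H(x,e)\ge t_0+D(x,z)$.

{\it The probability.} Each copy forms at most $L^{10}$ pairs at vertices of $U$. Hence at most $mL^{19}$ clean vertices ever cease to be free, and a slot hits a given branch with conditional probability at least $(1-2L^{-13})p$, where $p:=b^\rho/(dn)$. The copies together expose $O(mn^\alpha L^2)\le n^{1-3\alpha/2}$ half-edges, and $U$ has $o(n^{1-\alpha/2})$. So a slot leads to a new vertex with conditional probability at least
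\begin{equation}\label{miss}
  1-\frac{|\partial H|\,b^\rho+n^{1-3\alpha/2}}{dn-n^{1-\alpha/2}}.
\end{equation}

Fix an admissible $\xi$. For $|y|\le J$, each stub $f$ has $s_y:=b^{t_0+y-\rho-1}\ge n^{\alpha/2}$ slots with index $y$, and each such slot is an ancestor or descendant of $O(b^{2J})$ others in this range. The hits can therefore be placed, with none descended from another, in $(1-o(1))\prod s_y^{\xi_{efy}}/\xi_{efy}!$ ways. For each placement, the hits contribute a factor at least $(1-o(1))p^{\sum\xi_{efy}}$. There are $s=O(n^\alpha L^2)$ slots in all, so by (\ref{miss}) the other slots contribute at least $(1-o(1))\exp\{-s|\partial H|p\}$. The first and last stages involve at most $L^{10}$ pairings, and succeed with probability $1-o(1)$. Now $s_yp=\lambda b^{y-1}/d$, and $s|\partial H|p$ is at most the sum of the Poisson means over $y\le J$. The product is thus at least $(1-o(1))\pi(\xi)$.
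\end{proof}

\section{Cutting the landmarks into clusters}\label{cutting}

The subgraph of Lemma~\ref{closure} may have cycles and large components. For a large component, the likeliest way for $A$ and $A'$ to agree may also involve links too short to be admissible. We deal with both problems by cutting $H$ into pieces.

\begin{proposition}\label{cut}
Fix $K$ and $M\ge2$, and let $S$ and $H$ satisfy (i) and (ii) of Lemma~\ref{closure}, with $|S|\le KL$. There are sets $C_1,\ldots,C_j\subset\TT$, with $|C_i|\le M$ and $\sum_i|C_i|\le|S|$, and a set $W$ of vertices of $H$, such that:

(a) every path in $H$ from a vertex carrying a stub to a vertex of $S$ meets $W$;

(b) for $1\le r\le\infty$, in the $r$-model on $H$, the event $E_r$ that $A=A'\le J$ on $W$ and that all stub variables are at least $-0.9J$ satisfies
\[
  \PP[E_r]\ \ge\ \exp\Bigl\{-c(K)\frac{\log M}M\,L-o(L)\Bigr\}\prod_iq_r(C_i).
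\]
\end{proposition}

\begin{proof}
Call a component of $H$ {\it small} if it contains at most $M$ landmarks, and is either a tree or has just one cycle, of length greater than $\frac12\log_bL$. The other components can be made into a forest by deleting at most $KL/M+3L^{2/3}$ edges. Mark the ends of these edges. Root the forest and, working up from the leaves, mark at most $KL/M$ more vertices, so that each unmarked connected part contains at most $M$ landmarks. Then mark the last common ancestor of any two marked vertices of the same tree, which at most doubles the number of marks. In all, $O(L/M)$ vertices are marked.

The {\it pieces} of $H$ are the single marked vertices, and the components left when these are removed. Each piece of the latter kind is a small component, or else a tree joined to marked vertices by one or two edges, which we call an attached piece. The ends of the joining edges in an attached piece are its {\it gates}. There are $O(L/M)$ attached pieces.

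Let $W$ consist of the unmarked landmarks, the gates, and the marked vertices that carry stubs. All neighbours of a marked vertex are marked or are gates, which gives (a).

For a piece $Q$, define $A_Q$ and $A'_Q$ using only the stubs of $H$ that lie in $Q$, and distances within $Q$. A path from a stub in $Q$ can first leave $Q$ only from a vertex of $W$. So, for $x\in W$,
\[
  A(x)\ =\ \min_Q\ \min_{w\in W\cap Q}\{d_H(x,w)+A_Q(w)\},
\]
and similarly for $A'$. Let $E_Q$ be the event that $A_Q=A'_Q\le J$ on $W\cap Q$, and that the stub variables of $Q$ are at least $-0.9J$. The $E_Q$ are independent, and their intersection implies $E_r$. We bound each in turn. In what follows, the restrictions involving $J$ fail with probability $o(1)$, uniformly over the pieces, because $L^{3/2}b^{-0.9J}\to0$. By Lemma~\ref{basic}(i), such errors are negligible in comparison with $q_r(C)$ when $|C|\le M$.

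If $Q$ is a marked vertex, then $\PP[E_Q]\ge c$. If $Q$ is a small component and a tree, with landmark set $C$, then $\PP[E_Q]\ge(1-o(1))q_r(C)$. If $Q$ is a small component with a cycle, some edge of the cycle is at distance at least $c(\log L)/M$ from all its landmarks. Replace this edge by two stubs, and let $C$ be the landmark set in the resulting tree. Lemma~\ref{local}, applied to both graphs, again gives $\PP[E_Q]\ge(1-o(1))q_r(C)$.

Now let $Q$ be an attached piece with landmark set $C$. We claim that
\begin{equation}\label{attached}
  \PP[E_Q]\ \ge\ M^{-c}q_r(C).
\end{equation}
Replace each joining edge by an auxiliary stub $f_i$ at the gate $g_i$, with its own independent variables. This gives the full $r$-model on the tree $Q$; denote its fields by $B,B'$. Write $V_i:=Y_{f_i}\wedge Z_{f_i}$ and $V'_i:=Y'_{f_i}\wedge Z_{f_i}$. Let $\Psi$ be the vector of the at most four numbers $B(g_i),V_i$, and define $\Psi'$ similarly. By Lemma~\ref{basic}(i), we can choose $c_1$ so that $\Psi$ has a coordinate outside $[-c_1M,c_1M]$ with probability at most $q_r(C)/4$. Thus, with probability at least $q_r(C)/2$, we have $B=B'$ on $C$ and both vectors are in this range. Given the $Z$ variables, $(B|_C,\Psi)$ and $(B'|_C,\Psi')$ are independent and identically distributed. The Cauchy--Schwarz inequality, applied to the sum over the values of $\Psi$, yields
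\begin{equation}\label{CS}
  \PP[B=B'\mbox{ on }C,\ \Psi=\Psi']\ \ge\ \frac{q_r(C)}{2(2c_1M+1)^4}.
\end{equation}

Next we move the auxiliary variables onto true stubs. The tree $Q$ has at most $M+2$ leaves. Of the $d\ge3$ directions from $g_i$, at least one contains no auxiliary stub. In that direction, every vertex has $b\ge2$ children until a true stub is met. So there is a true stub $e_i$ at distance $l_i\le\log_2(M+2)+2$ from $g_i$. Replace $Y_{e_i}$ by $Y_{e_i}\wedge(Y_{f_i}-l_i)$, do the same for $Y'$ and $Z$, and discard $f_i$. Since $d_Q(x,e_i)-l_i\le d_Q(x,g_i)$, the field $A_Q$ computed from the modified variables is
\[
  B(x)\wedge\min_i\{d_Q(x,e_i)+V_i-l_i\},
\]
and likewise for $A'_Q$. On the event in (\ref{CS}), these two fields agree on $W\cap Q$. The modified variables are still independent. They differ in law from the original ones only in that at most six parameters $\theta$ have been multiplied by factors of at most $1+\sum_ib^{l_i}\le M^c$. So (\ref{attached}) follows from (\ref{ratio}) and (\ref{CS}).

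Multiplying these bounds, and taking for the $C_i$ the non-empty sets $C$ found above, proves (b).
\end{proof}

\section{The metric dimension of a regular graph}\label{regular}

\begin{theorem}\label{main}
Fix $d\ge3$, and let $G$ be a uniformly random $d$-regular graph on $n$ vertices, with $dn$ even. The function $\kappa$ of (\ref{kappa}) is positive, finite and continuous, and
\[
  \frac{\kappa(1/n)\,\beta(G)}{\log n}\ \longrightarrow\ 1\quad\mbox{in probability}.
\]
\end{theorem}

By Lemma~\ref{basic}(i), $\kappa$ is bounded away from $0$ and $\infty$, and $\kappa(1/n)=\kappa(\lambda_n)$. We prove below that
\begin{equation}\label{subseq}
  \beta(G)/L\ \to\ 1/\kappa(\lambda_*)\quad\mbox{in probability, whenever }\lambda_n\to\lambda_*.
\end{equation}
Every point of $[1/b,1]$ is a subsequential limit of $\lambda_n$, so a diagonal argument then shows that $\kappa$ is continuous. The theorem follows by compactness. In the next two subsections, $\kappa$, $q_r$ and $h_r$ are evaluated at $\lambda_*$. For sets of bounded size, Lemma~\ref{basic} shows that this changes $h_r$ by $o(1)$, uniformly in $r$ and in the set.

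\subsection{The upper bound}

Fix a small $\e>0$, and choose $C_1,\ldots,C_j$ for which the minimum in (\ref{kappa}), say $h$, is at least $(\kappa-\e)\sum_i|C_i|$. Let $P_i$ be a finite subtree containing $C_i$. Put $l:=\lfloor\log\log L\rfloor$, and let $S_0$ be the set of vertices whose neighbourhood of radius $3l$ is not a tree. Its expected size is $b^{O(l)}=o(L)$.

For distinct $u,v\notin S_0$, let $r:=d_G(u,v)$ if this is at most $2l$, and $r:=\infty$ otherwise. Let $p_i(u,v)$ be the probability, given $G$, that no vertex of $\phi(C_i)$ distinguishes $u$ from $v$, where $\phi$ is a random copy of $P_i$. We claim that, for any fixed $\eta>0$, with high probability,
\begin{equation}\label{fraction}
  p_i(u,v)\ \le\ q_r(C_i)+2\eta\qquad\mbox{for all such $u,v$ and all }i.
\end{equation}

Let $H$ enclose $\{u,v\}$ as in Lemma~\ref{closure}. It has a bounded number of vertices of degree three or more. The union of its balls of radius $l$ about $u$ and $v$ is a tree in which they are at distance $r$, or consists of two disjoint trees if $r=\infty$. By Lemma~\ref{local} and (\ref{dual}), $D(u,\cdot)=D(v,\cdot)$ on $C_i$ with probability $q_r(C_i)+o(1)$. With probability $1-o(1)$, these values are all at most $J$ and the pattern is admissible.

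Apply Proposition~\ref{transfer} with $\alpha=1/20$ to any fixed $(u,v,H)$ of this shape. Each of the $m$ copies fails to distinguish $u$ from $v$ with conditional probability at most $q_r(C_i)+o(1)$, even if unassigned copies are counted as failures. So the probability that $H$ is a closed subgraph of $G$, and that more than $(q_r(C_i)+\eta)m$ copies fail, is at most $2e^{-L^3}$. If $G$ violates (\ref{fraction}) for $u,v,i$, then that many copies fail with conditional probability at least $1/2$. There are $\exp\{O(L^{5/2})\}$ choices of $(u,v,H)$, which proves the claim.

Now fix a graph satisfying (\ref{fraction}). Take as landmarks $S_0$, together with $\lceil(1+\e)L/h\rceil$ independent random copies of each $C_i$. If $\eta$ is small enough, a pair outside $S_0$ remains unresolved with probability at most $n^{-1-\e/2}$ when $r<\infty$, and at most $n^{-2-\e}$ when $r=\infty$. There are $n^{1+o(1)}$ pairs of the first kind, and a pair that contains a landmark is always resolved. Hence $\beta(G)\le(1+\e+o(1))L/(\kappa-\e)$ with high probability.

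\subsection{The lower bound}

Fix $0<\e<1$, and take $K:=1/\kappa$ and $\alpha:=\e/20$. Choose $M$ so that $c(K)(\log M)/M<\e/4$. By Lemma~\ref{basic}, there is an $r_0$ such that $h_r(C)\ge\frac12h_\infty(C)$ whenever $r>r_0$ and $|C|\le M$.

Fix $S$ and $H$ as in Lemma~\ref{closure}, with $|S|\le(1-\e)L/\kappa$. There are $\exp\{O(L^{5/2})\}$ choices. It is therefore enough to prove that
\begin{equation}\label{goal}
  \PP[H\mbox{ is closed and $S$ is resolving}\mid H\subset G]\ \le\ 2e^{-L^3}.
\end{equation}
Take $W$ and the $C_i$ from Proposition~\ref{cut}. By (a), every path from outside $H$ to a landmark passes through $W$. So two vertices outside $H$ that have the same distances to $W$ have the same distances to $S$. By (\ref{kappa}), either $\sum_ih_r(C_i)\le(1-\e)L$ for some $r\le r_0$, or $\sum_ih_\infty(C_i)\le2(1-\e)L$.

In the first case, $\PP[E_r]\ge n^{-1+\e/2}$. Let $P$ be a path of length $r$. On $E_r$ there are no links with $y<-J$, and by (\ref{equiv}) the values of $D$ from the two ends of $P$ agree, and are at most $J$, throughout $W$. By Proposition~\ref{transfer}, each copy of $P$ therefore produces an unresolved pair with conditional probability at least $\frac12n^{-1+\e/2}$. Since $m\,n^{-1+\e/2}\ge n^{\e/4}$, this gives (\ref{goal}).

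In the second case, $\PP[E_\infty]\ge n^{-2+\e}$. Let $P$ be a single vertex $z$. For $x\in\ZZ^W$ with all coordinates at most $J$, let $p(x)$ be the probability that the pattern is admissible and $D(\cdot,z)=x$ on $W$. Then
\[
  \sum_xp(x)^2\ \ge\ \PP[E_\infty]-2e^{-L^5}\ \ge\ \tfrac12n^{-2+\e}.
\]
By Proposition~\ref{transfer} and thinning, the $m$ copies can be labelled independently, each receiving label $x$ with probability $p(x)/2$ and otherwise no label, in such a way that a copy labelled $x$ has distances $t_0+x$ to $W$. Two equal labels give an unresolved pair. Put $\mu_x:=mp(x)/4$, so that $\sum_x\mu_x^2\ge n^{\e/2}$. Comparing with a Poisson number of copies, of mean $m/2$, the probability that no label is repeated is at most
\[
  e^{-cm}+\prod_x(1+\mu_x)e^{-\mu_x}\ \le\ e^{-cm}+\exp\Bigl\{-\tfrac14\sum_x(\mu_x\wedge\mu_x^2)\Bigr\}
  \ \le\ e^{-cm}+\exp\{-n^{\e/4}/4\}.
\]
The last step uses the subadditivity of $s\mapsto s\wedge\sqrt s$. This proves (\ref{goal}), and with it (\ref{subseq}) and Theorem~\ref{main}. \qed

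\subsection{Dependence on the size of the graph}

Let ${\cal E}(\lambda)$ be the entropy of $\Gamma(d)$, which is the law of $A(s)$ in the $\infty$-model on a tree. The proof of Lemma~\ref{basic}(i) gives $h_\infty(C)\le|C|\,{\cal E}(\lambda)$. Taking also a single vertex $o$ in (\ref{kappa}), we find that
\begin{equation}\label{bounds}
  \min\bigl\{\tfrac12h_\infty(\{o\}),\ \inf_rh_r(\{o\})\bigr\}\ \le\ \kappa(\lambda)\ \le\ \tfrac12{\cal E}(\lambda).
\end{equation}
Both sides are given by rapidly convergent series. For $d=3$ they hardly vary with $\lambda$, and are numerically about $0.886$ and $0.981$. This gives the interval quoted in Section~\ref{intro}. For large degrees the picture is different.

\begin{corollary}
As $d\to\infty$, $\max_\lambda\kappa(\lambda)\to\frac12\log2$ and $\min_\lambda\kappa(\lambda)=O(d^{-1}\log^2d)$. In particular, for all sufficiently large $d$, the ratio $\beta(G)/\log n$ does not converge in distribution.
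\end{corollary}

\begin{proof}
If $Y\sim\Gamma(d)$, then $\PP[Y>y]=\exp\{-\vartheta b^y\}$, where $\vartheta:=\lambda d/(b-1)$. As $d\to\infty$, this law concentrates on two consecutive integers, with geometrically small tails, so ${\cal E}(\lambda)\le\log2+o(1)$ uniformly in $\lambda$. For $\vartheta=\log2$, the two integers have probability $\frac12+o(1)$ each. Since $1-a_r$ and $z_r$ are at most $1/d$, we then have $q_r(\{o\})=\frac12+o(1)$ uniformly in $r$. For $\vartheta=\log b$, on the other hand, $\PP[Y\ne0]=O(d^{-1}\log d)$ and ${\cal E}(\lambda)=O(d^{-1}\log^2d)$. Now use (\ref{bounds}).
\end{proof}

\section{Graphs with unequal degrees}\label{unequal}

Let $G$ now have degrees $d_1,\ldots,d_n\in[\delta,\Delta]$, where $3\le\delta\le\Delta$ are fixed. Assume that the proportions of vertices of degree $\delta$ and of degree $\Delta$ are both bounded away from zero; constants may depend on this bound. Put $\nu:=\sum_id_i(d_i-1)/\sum_id_i$, and define $\gamma$ by (\ref{gamma}). Both may depend on $n$.

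\begin{theorem}\label{irregular}
With high probability, $c(\log n)^\gamma\le\beta(G)\le c'(\log n)^\gamma$.
\end{theorem}

The pairs that are hardest to distinguish have slowly growing neighbourhoods, and a common neighbour whose neighbourhood grows fast. Extreme growth can be sustained until a neighbourhood has size of order $L$. Accordingly, set
\[
  t_1:=\lfloor\log_{\Delta-1}L\rfloor,\qquad t_2:=\lfloor\log_{\delta-1}L\rfloor,\qquad
  \sigma:=\nu^{t_1-t_2},
\]
so that $L/\sigma$ is of exact order $L^\gamma$.

We explore by generations. Let $F$ be a set of $f$ unpaired half-edges of the current generation, and let $T$ be the number of vertices met so far. Let $F^+$ consist of the unpaired half-edges of those vertices of the next generation that are joined to the current one only through $F$.

\begin{lemma}\label{growth}
If $T\le c'n$ and $1\le x\le f$, then, with probability $1-O(e^{-x})$,
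\[
  \bigl|\,|F^+|-\nu f\,\bigr|\ \le\ c\,(\sqrt{xf}+fT/n).
\]
\end{lemma}

\begin{proof}
Pair the half-edges of $F$ first. Each pairing is a collision with probability $O(T/n)$, and yields a bounded number of half-edges at a new vertex, with conditional mean $\nu+O(T/n)$. Azuma's inequality controls both totals. Each of the $O(T)$ other pairings of the generation then meets a vertex found from $F$ with probability $O(f/n)$. By Chernoff's inequality, $O(fT/n+x)$ of them do so. Every collision changes $|F^+|$ by $O(1)$.
\end{proof}

Since $\nu\ge2$, the relative errors are summable. Thus there are constants $c_2,c_3$ with the following property. If $f\ge c_2x$, and the sum of $T/n$ over the generations concerned is at most $c_3$, then after $t$ iterations the set has size
\begin{equation}\label{iterate}
  f_t\ \in\ [\tfrac12f\nu^t,\ 2f\nu^t],
\end{equation}
except with probability $O(te^{-x})$.

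\begin{proof}[Proof of the upper bound in Theorem~\ref{irregular}]
Explore from a pair $\{u,v\}$, and take $x:=3L$. The first $t_2+O(1)$ generations involve $L^{O(1)}$ pairings, so with probability $1-o(n^{-2})$ they contain at most two collisions. These touch at most four of the six or more branches that start at $u$ and $v$. An untouched branch, at $u$ say, has at least $c_2x$ unpaired half-edges at some generation $t_2+O(1)$. The vertices carrying them are strictly nearer to $u$ than to $v$, and this property passes from $F$ to $F^+$.

The whole generation cannot reach size $c_2x$ before time $t_1-O(1)$. Applying (\ref{iterate}) from the first time that it does, we see that thereafter generation $t$ has size $O(L\nu^{t-t_1})$, for as long as $L\nu^{t-t_1}\le\eta n$. Here $\eta$ is a constant small enough to keep the sum of $T/n$ below $c_3$. At the last such $t$, a second application of (\ref{iterate}) gives at least $cL\nu^{t-t_2}\ge c'\sigma n$ vertices strictly nearer to $u$.

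So, with high probability, every pair is distinguished by at least $c'\sigma n$ vertices. A union bound then shows that $\lceil3L/(c'\sigma)\rceil$ independent uniform vertices are resolving with high probability.
\end{proof}

The same argument bounds the diameter. From a single vertex there is at most one early collision, with probability $1-o(n^{-1})$. So, with high probability, every exploration has $n^{0.55}$ unpaired half-edges by generation $0.56\log_\nu n$. Two explorations of this size that have not yet met are joined by an edge, except with probability $\exp\{-cn^{0.1}\}$. Hence, with high probability,
\begin{equation}\label{diam}
  {\rm diam}(G)\ \le\ 1.2\log_\nu n.
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem~\ref{irregular}]
Put $\alpha:=1/100$, and let $l$ be a large constant. Starting from a new vertex $w$, reveal two neighbours $u,v$, and then everything within distance $t_2-l$ of $\{u,v\}$. Measure levels by distance from $\{u,v\}$. The unpaired half-edges at the last level are called {\it ports}. A port is {\it shared} if it is descended from $w$, and {\it private} otherwise. Call the result a {\it block} if there has been no collision, and:
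\begin{itemize}
\item all the vertices other than $w$ and its descendants have degree $\delta$;
\item $w$ and its descendants up to level $t_1-l$ have degree $\Delta$;
\item there are at least $c_4L/\sigma$ shared ports, where $c_4=c_4(l)>0$ is small.
\end{itemize}
A block has at most $cL$ private ports. The first two conditions prescribe $O(2^{-l}L)$ degrees. Given these, the third holds with probability $1-o(1)$, by (\ref{iterate}) with $x=\sqrt L$. So, if $l$ is large enough, an attempt yields a block with probability at least $n^{-\alpha/2}$.

Make $\lceil n^{2\alpha}\rceil$ attempts, each of which reveals $L^{O(1)}$ vertices. With high probability there is no collision at all, and at least $n^\alpha$ blocks are found. Now pair the remaining half-edges. The expected number of paths of length $t\le L^2$ that join two half-edges left unpaired by the attempts, through vertices not met in them, is at most $n^{4\alpha-1}L^{O(1)}\nu^t$. So, with high probability, all such paths are longer than $0.9\log_\nu n$, and in particular distinct blocks are at least this far apart.

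Condition on the attempts, on the graph $G_0$ obtained by deleting the blocks, and on the unordered set of half-edges attached to the ports of each block. Suppose that these data have the properties just described. The bijections between ports and attached half-edges are then uniform, and independent for different blocks.

Fix a set $S$ of $k=\lfloor c_5L/\sigma\rfloor$ vertices. Each $s\in S$ is within distance $0.4\log_\nu n$ of at most one block, and this block is determined by the data. Condition also on the bijections of these blocks, which number at most $k$. For every other block $Q$ and every $s\in S$, select a half-edge attached to $Q$ that is nearest to $s$, in the graph formed by $G_0$ and the block near $s$, if there is one. A path from $s$ to $Q$ through any further block has length at least $1.3\log_\nu n$. So, when (\ref{diam}) holds, the selected half-edge is also nearest to $s$ in $G$.

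All ports of $Q$ are at the same level. Therefore, if (\ref{diam}) holds and every selected half-edge is paired with a shared port, then each landmark has a shortest path to $\{u,v\}$ that passes through $w$. In that case $S$ does not distinguish $u$ from $v$. The selected half-edges are all paired with shared ports independently for different $Q$. If $c_5$ is small enough, this has probability at least
\[
  \Bigl(1+\frac{cL}{c_4L/\sigma-k}\Bigr)^{-k}\ \ge\ \exp\{-2c\sigma k/c_4\}\ \ge\ n^{-\alpha/2}
\]
for each $Q$. Hence the probability that (\ref{diam}) holds and $S$ is resolving is at most $\exp\{-n^{\alpha/2}/2\}$. There are at most $n^k=\exp\{L^{O(1)}\}$ choices of $S$, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} A. D. Barbour and G. Reinert (2011). The shortest distance in random multi-type intersection graphs. {\it Random Structures Algorithms} {\bf 39}, 179--209.

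\bibitem{B80} B. Bollob\'as (1980). A probabilistic proof of an asymptotic formula for the number of labelled regular graphs. {\it European J. Combin.} {\bf 1}, 311--316.

\bibitem{BMP} B. Bollob\'as, D. Mitsche and P. Pra\l at (2013). Metric dimension for random graphs. {\it Electron. J. Combin.} {\bf 20}(4), P1.

\bibitem{DHM} J. D\'\i az, H. Hartle and C. Moore (2026). The metric dimension of sparse random graphs. {\it Electron. J. Combin.} {\bf 33}(1), P1.59.

\bibitem{HM} F. Harary and R. A. Melter (1976). On the metric dimension of a graph. {\it Ars Combin.} {\bf 2}, 191--195.

\bibitem{HHM} R. van der Hofstad, G. Hooghiemstra and P. Van Mieghem (2005). Distances in random graphs with finite variance degrees. {\it Random Structures Algorithms} {\bf 27}, 76--123.

\bibitem{MZ} C. Mathieu and H. Zhou (2021). A simple algorithm for graph reconstruction. {\it Proc. ESA 2021}, LIPIcs {\bf 204}, Article 68; arXiv:2112.04549.

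\bibitem{MR} D. Mitsche and J. Ru\'e (2015). On the limiting distribution of the metric dimension for random forests. {\it European J. Combin.} {\bf 49}, 68--89.

\bibitem{OT} G. \'Odor and P. Thiran (2021). Sequential metric dimension for random graphs. {\it J. Appl. Probab.} {\bf 58}, 909--951.

\bibitem{Sl} P. J. Slater (1975). Leaves of trees. {\it Congr. Numer.} {\bf 14}, 549--559.

\bibitem{TFL} R. C. Tillquist, R. M. Frongillo and M. E. Lladser (2021). Getting the lay of the land in discrete space: a survey of metric dimension and its applications. arXiv:2104.07201.

\end{thebibliography}

\end{document}
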